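\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\pt}{\operatorname{ptr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\cd}{\operatorname{\mathsf{d}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\nil}{\mathfrak{n}}
\newcommand{\ideal}{\mathcal{I}}
\newcommand{\p}[1]{\overline{#1}}

\newtheorem{lem}{\bf Lemma}[section]
\newtheorem{defi}[lem]{\bf Definition}
\newtheorem{theo}{\bf Theorem}

\begin{document}

\title[The modified supertrace by averaging]{The modified supertrace for Lie
superalgebras of type I by averaging}
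\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Geer and Patureau-Mirand on the
modified supertrace for Lie superalgebras of type~I, including their formula
for the modified superdimension. The modified supertrace of $f$ is shown to be
the ordinary supertrace of $f\psi$, for an explicit operator $\psi$ whose
average over the odd directions is the identity. Apart from basic highest
weight theory, the only result used is Weyl's dimension formula.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\g$ be a Lie superalgebra of type~I. The supertrace vanishes on the tensor
ideal generated by the typical $\g$-modules. In \cite[Theorem~1]{GP}, Geer and
Patureau-Mirand replaced it by a non-zero trace $\str'$, whose value on the
identity of a typical module is an explicit product $\cd$ over the roots. Their
proof passes through Etingof--Kazhdan quantization and re-normalized invariants
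of ribbon graphs.

The theorem has two parts: a trace exists, and its values on typical modules
are given by $\cd$. Geer, Kujawa and Patureau-Mirand have since found
categorical proofs of the first part \cite{GKP2,GKP3}. These rest on the
structure of indecomposable projective modules, and require a verification that
the projective cover of the trivial module is self-dual. They determine the
trace up to a scalar, and identifying its values with $\cd$ remains a separate
task (see \cite{GKP1}). Here both parts come from one computation in a single
typical module. We need no quantization, projective covers, character formula
or decomposition of a tensor product.

The argument runs as follows. Let $u\in U(\g)$ be the product of all the odd
root vectors, with the positive ones on the left. It acts on linear operators
by iterated supercommutators. On a typical module it sends the projection onto
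the top $\g_0$-component to a non-zero multiple of the identity, and $\cd$ is
the supertrace of the projection divided by this multiple. Consequently every
module of the ideal has an operator $\psi$ with $u\cdot\psi=\Id$ and
$\str'(f)=\str(f\psi)$. An integration by parts shows that this number is
cyclic and independent of all choices.

The ingredients have a history. Writing the identity as an average is Higman's
criterion, whose relation to traces and Schur elements of symmetric algebras is
explained by Brou\'e \cite{Br}. Modified traces for finite dimensional Hopf
algebras were related to integrals by Beliakova, Blanchet and Gainutdinov
\cite{BBG}. Scheunert and Zhang \cite{SZ} used the element $u$ to integrate
over supergroups of type~I. It is closely related to Gorelik's ghost element
\cite{Go}, which detects simple projective modules (see \cite{She}). The proof
of Lemma~\ref{L:cyc} compares two expressions for the identity, as does the
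existence proof in \cite{GKP3}. Lemma~\ref{L:kac} is the classical product
formula behind Kac's criterion for typicality \cite{Kac78} (see also
\cite{CW,Shi}). We prove it in full, by a version of the usual odd reflection
argument. What we add is Lemma~\ref{L:typ}, and the observation that the whole
theorem follows from it.

\section{Preliminaries}\label{S:prel}

All modules are complex, finite dimensional and $\ZZ_2$-graded. The parity of
a homogeneous element $x$ is written $\p x$, and composition of maps is written
as a product. The sign conventions are listed in the Appendix.

\subsection{Lie superalgebras of type I}

Throughout, $\g$ is $\mathfrak{sl}(m|n)$ with $m\neq n$, or
$\mathfrak{osp}(2|2n)$. We use the following standard facts \cite{K}. There is
a $\ZZ$-grading $\g=\g_{-1}\oplus\g_0\oplus\g_1$, in which $\g_0$ is the even
part and is reductive. The distinguished triangular decomposition
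$\g=\nil_-\oplus\h\oplus\nil_+$ has $\g_{\pm1}\subset\nil_\pm$. Root spaces are
one dimensional, the simple roots are linearly independent, and exactly one
simple root is odd. There is a non-degenerate even supersymmetric invariant
form on $\g$, and it makes $\g_{-1}$ dual to $\g_1$. The odd roots are
isotropic for the induced form $\langle\,,\rangle$ on $\h^*$. Any normalization
of the form may be used, in particular that of \cite{GP}.

Put $\nil_0=\nil_+\cap\g_0$. Write $\Delta_{\p0}^+$ and $\Delta_{\p1}^+$ for
the sets of even and odd positive roots, $\rho_{\p0}$ and $\rho_{\p1}$ for
their half sums, and $\rho=\rho_{\p0}-\rho_{\p1}$.

List $\Delta_{\p1}^+$ as $\gamma_1,\dots,\gamma_N$ in order of non-decreasing
height. Choose root vectors $x_k\in\g_1$ and $y_k\in\g_{-1}$ of weights
$\gamma_k$ and $-\gamma_k$, scaled so that $H_k=[x_k,y_k]$ satisfies
$\mu(H_k)=\langle\mu,\gamma_k\rangle$ for all $\mu\in\h^*$. In $U(\g)$ set
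$$
X=x_1\cdots x_N,\qquad Y=y_N\cdots y_1,\qquad u=XY,\qquad u'=(-1)^NYX.
$$
The algebras $U(\g_{\pm1})$ are exterior algebras, and $X$ and $Y$ span their
top degrees. Hence $\ad\g_0$ acts on $X$ by a character, and on $Y$ by the
opposite character. It follows that
\begin{equation}\label{E:u}
[\g_0,u]=[\g_0,u']=0,\qquad \g_1u=0,\qquad \g_{-1}u'=0.
\end{equation}
The first character restricts to $2\rho_{\p1}$ on $\h$ and vanishes on
$[\g_0,\g_0]$, so
\begin{equation}\label{E:rho}
\langle\rho_{\p1},\gamma\rangle=0\quad\text{for all }\gamma\in\Delta_{\p0}^+.
\end{equation}

\subsection{Typical modules and the ideal $\ideal$}

An irreducible module $V$ of highest weight $\lambda$ is generated under
$\nil_-$ by a highest weight vector, and under $\nil_+$ by a lowest weight
vector. Each of these two vectors spans its weight space. In particular
$\End_\g(V)=\CC\Id_V$. The module is \emph{typical} if the number
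$$
c(\lambda)=\prod_{\gamma\in\Delta_{\p1}^+}\langle\lambda+\rho,\gamma\rangle
$$
is non-zero.

A \emph{presentation} of a module $V$ consists of a typical module $V_0$, a
module $W$, and even $\g$-linear maps
$$
\alpha:V_0\otimes W\to V,\qquad \beta:V\to V_0\otimes W
\qquad\text{with }\alpha\beta=\Id_V.
$$
Let $\ideal$ be the class of modules which have a presentation. Tensoring
$\alpha$ and $\beta$ with $\Id_U$ shows that $V\otimes U\in\ideal$ for every
$V\in\ideal$ and every module $U$. In \cite{GP} the same class is defined using
one fixed $V_0$, whose choice is shown to be immaterial. Our proof treats all
$V_0$ together and does not use that fact.

\section{The trace}\label{S:trace}

Take a presentation of $V\in\ideal$ and let $f\in\End_\g(V)$. The partial
supertrace of $\beta f\alpha$ over $W$ is a $\g$-linear endomorphism of $V_0$.
It therefore defines a scalar $\langle f;\alpha;\beta\rangle$ by
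$$
\pt(\beta f\alpha)=\langle f;\alpha;\beta\rangle\Id_{V_0}.
$$

\begin{defi}
Let $V_0$ be a typical module with highest weight vector $v$ of weight
$\lambda$. Its modified superdimension is
$$
\cd(V_0)=\frac{(-1)^{\p v}}{c(\lambda)}\prod_{\gamma\in\Delta_{\p0}^+}
\frac{\langle\lambda+\rho,\gamma\rangle}{\langle\rho,\gamma\rangle}.
$$
\end{defi}

For even $v$ this is the formula of \cite{GP}. The sign allows us to admit odd
highest weight vectors as well.

\begin{theo}[Geer and Patureau-Mirand]\label{T:trace}
For $V\in\ideal$ and $f\in\End_\g(V)$, the number
$$
\str'_V(f)=\cd(V_0)\langle f;\alpha;\beta\rangle
$$
is the same for all presentations $(V_0,W,\alpha,\beta)$ of $V$. Moreover, the
following hold for all $V,V'\in\ideal$ and all modules $U$.
\begin{enumerate}
\item\label{I:lin} The map $\str'_V:\End_\g(V)\to\CC$ is linear.
\item\label{I:cyc} If $f\in\Hom_\g(V,V')$ and $g\in\Hom_\g(V',V)$ are
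homogeneous, then $\str'_{V'}(fg)=(-1)^{\p f\p g}\str'_V(gf)$.
\item\label{I:mult} If $f\in\End_\g(V)$ and $g\in\End_\g(U)$, then
$\str'_{V\otimes U}(f\otimes g)=\str'_V(f)\str_U(g)$. When $U\in\ideal$, both
$\str_U(g)$ and $\str'_{V\otimes U}(f\otimes g)$ vanish.
\item\label{I:ptr} If $f\in\End_\g(V\otimes U)$, then
$\str'_{V\otimes U}(f)=\str'_V(\pt(f))$.
\end{enumerate}
\end{theo}

We prove the theorem in Section~\ref{S:proof}. First we describe the formula
for $\str'$ on which the proof is based. For any modules $V$ and $V'$, the
space $\Hom_\CC(V,V')$ is a $U(\g)$-module, with
$$
z\cdot\varphi=z\varphi-(-1)^{\p z\,\p\varphi}\varphi z\qquad(z\in\g).
$$
A dot will always denote this action. The $\g$-linear maps are those killed by
$\g$.

\begin{defi}
A density on a module $V$ is an even operator $\psi\in\End_\CC(V)$ such that
$u\cdot\psi=u'\cdot\psi=\Id_V$.
\end{defi}

We will see that every $V\in\ideal$ has a density, and that for any density
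$\psi$ on $V$,
\begin{equation}\label{E:main}
\str'_V(f)=\str_V(f\psi).
\end{equation}
The analogue for a finite group $G$ is an operator $\psi$ with
$\sum_{s\in G}s\psi s^{-1}=\Id$. In characteristic zero one can take
$\psi=\Id/|G|$. Thus \eqref{E:main} may be viewed as a way of dividing the
supertrace by the volume of the supergroup, although both are zero.

\section{Proof of Theorem \ref{T:trace}}\label{S:proof}

We show that the right side of \eqref{E:main} is cyclic, and then construct a
density on each typical module.

We begin with three identities. Elements of $\g$ act as superderivations with
respect to composition and tensor product of maps. Since $u$ and $u'$ are even,
for $\g$-linear maps $a,b$ and $w\in\{u,u'\}$ we have
\begin{equation}\label{E:nat}
w\cdot(a\varphi b)=a(w\cdot\varphi)b,\qquad
w\cdot(\varphi\otimes\Id_U)=(w\cdot\varphi)\otimes\Id_U.
\end{equation}
The third identity is integration by parts: for $\varphi,\chi\in\End_\CC(V)$,
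\begin{equation}\label{E:parts}
\str_V\big((u\cdot\varphi)\chi\big)=\str_V\big(\varphi(u'\cdot\chi)\big).
\end{equation}
Indeed, for odd $z\in\g$ the supercommutator $z\cdot(\varphi\chi)$ has
supertrace zero, so
$\str((z\cdot\varphi)\chi)=-(-1)^{\p\varphi}\str(\varphi(z\cdot\chi))$. Use
this to move the $2N$ factors of $u$ across one at a time. The signs alternate,
so their product is $(-1)^N$. The factors arrive in the reverse order, giving
$y_1\cdots y_Nx_N\cdots x_1=YX$.

\begin{lem}\label{L:cyc}
Let $\psi$ and $\psi'$ be densities on $V$ and $V'$. For homogeneous
$f\in\Hom_\g(V,V')$ and $g\in\Hom_\g(V',V)$ we have
$$
\str_{V'}(fg\psi')=(-1)^{\p f\p g}\str_V(gf\psi).
$$
In particular, for $f\in\End_\g(V)$ the number $\str_V(f\psi)$ does not depend
on the density $\psi$.
\end{lem}

\begin{proof}
By \eqref{E:nat} we have $fg=f(u\cdot\psi)g=u\cdot(f\psi g)$. Hence by
\eqref{E:parts},
$$
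\str_{V'}(fg\psi')=\str_{V'}\big(f\psi g\,(u'\cdot\psi')\big)
=\str_{V'}(f\psi g)=(-1)^{\p f\p g}\str_V(gf\psi).
$$
For the last statement take $V'=V$ and $g=\Id_V$.
\end{proof}

\begin{lem}\label{L:kac}
If $v$ is a highest weight vector of weight $\lambda$, then $XYv=c(\lambda)v$.
\end{lem}

\begin{proof}
Comparing heights of roots gives
\begin{equation}\label{E:ht}
\begin{gathered}
{}[\nil_0,x_k]\subset\Span\{x_i:i>k\},\qquad
[\nil_0,y_k]\subset\Span\{y_i:i<k\},\\
[x_i,y_k]\in\nil_0\quad\text{for }i>k.
\end{gathered}
\end{equation}
Put $v_0=v$ and $v_k=y_kv_{k-1}$. The $y_i$ anticommute, so $y_iv_{k-1}=0$ for
$i<k$. By \eqref{E:ht} and induction on $k$, the vector $v_k$ is killed by
$\nil_0$ and by every $x_i$ with $i>k$. Writing
$\sigma_k=\gamma_1+\dots+\gamma_{k-1}$, we obtain
$$
x_kv_k=H_kv_{k-1}=\langle\lambda-\sigma_k,\gamma_k\rangle v_{k-1}.
$$
Again by \eqref{E:ht}, the subspace
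$\h\oplus\nil_0\oplus\Span\{y_1,\dots,y_k,x_k,\dots,x_N\}$ of $\g$ is stable
under $\ad x_k$ and $\ad y_k$. Their supercommutator $\ad H_k$ therefore has
supertrace zero on it. The even weights of this subspace add up to
$2\rho_{\p0}$, and the odd weights to $2\rho_{\p1}-2\sigma_k-\gamma_k$. Thus
$$
0=\langle2\rho+2\sigma_k+\gamma_k,\gamma_k\rangle
=2\langle\rho+\sigma_k,\gamma_k\rangle.
$$
So $x_kv_k=\langle\lambda+\rho,\gamma_k\rangle v_{k-1}$ for every $k$, and
$XYv=x_1\cdots x_Nv_N=c(\lambda)v$.
\end{proof}

\begin{lem}\label{L:typ}
Every typical module $V_0$ has a density $\psi_0$ with
$\str_{V_0}(\psi_0)=\cd(V_0)$.
\end{lem}

\begin{proof}
Let $v$ be a highest weight vector, of weight $\lambda$. Then $L=U(\g_0)v$ is
the irreducible $\g_0$-module of highest weight $\lambda$. We have
$V_0=L\oplus\g_{-1}V_0$. Indeed, the two spaces span $V_0=U(\nil_-)v$, and the
odd simple root occurs in $\lambda-\mu$ for every weight $\mu$ of the second
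and for no weight $\mu$ of the first. Let $p$ be the projection onto $L$. It is
even and commutes with $\g_0$. By Weyl's dimension formula and \eqref{E:rho},
\begin{equation}\label{E:weyl}
\str(p)=(-1)^{\p v}\dim L
=(-1)^{\p v}\prod_{\gamma\in\Delta_{\p0}^+}
\frac{\langle\lambda+\rho_{\p0},\gamma\rangle}{\langle\rho_{\p0},\gamma\rangle}
=c(\lambda)\cd(V_0).
\end{equation}

By \eqref{E:u}, the even operator $u\cdot p$ commutes with $\g_0\oplus\g_1$,
and so with $\h\oplus\nil_+$. It therefore multiplies a lowest weight vector by
a scalar $t$. That vector generates $V_0$ under $\nil_+$, so $u\cdot p=t\Id$.
In the same way $u'\cdot p$ commutes with $\h\oplus\nil_-$, and using $v$ we
get $u'\cdot p=t'\Id$. Equation \eqref{E:parts} with $\varphi=\chi=p$ reads
$t\str(p)=t'\str(p)$, so $t'=t$.

To find $t$ we evaluate on $v$. Since $py=0$ for $y\in\g_{-1}$, we have
$Y\cdot p=Yp$. Since $xv=0$ for $x\in\g_1$, we have
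$(X\cdot\varphi)(v)=X\varphi(v)$ for every operator $\varphi$. Hence
$$
tv=\big(X\cdot(Yp)\big)(v)=XYv=c(\lambda)v
$$
by Lemma~\ref{L:kac}. As $c(\lambda)\neq0$, the operator $\psi_0=p/c(\lambda)$
is a density. Its supertrace is $\cd(V_0)$ by \eqref{E:weyl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:trace}]
Let $(V_0,W,\alpha,\beta)$ be a presentation of $V$, and take $\psi_0$ from
Lemma~\ref{L:typ}. By \eqref{E:nat}, the operator
$\psi=\alpha(\psi_0\otimes\Id_W)\beta$ is a density on $V$. For
$f\in\End_\g(V)$ we have
\begin{align*}
\str_V(f\psi)
&=\str_{V_0\otimes W}\big(\beta f\alpha\,(\psi_0\otimes\Id_W)\big)\\
&=\str_{V_0}\big(\pt(\beta f\alpha)\,\psi_0\big)
=\cd(V_0)\langle f;\alpha;\beta\rangle.
\end{align*}
By Lemma~\ref{L:cyc} the left side is the same for all densities on $V$. So the
right side is the same for all presentations, and \eqref{E:main} holds.

Property \eqref{I:lin} is now clear, and Property \eqref{I:cyc} is
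Lemma~\ref{L:cyc}. By \eqref{E:nat}, $\psi\otimes\Id_U$ is a density on
$V\otimes U$. Thus for $f\in\End_\g(V\otimes U)$,
$$
\str'_{V\otimes U}(f)=\str_{V\otimes U}\big(f(\psi\otimes\Id_U)\big)
=\str_V\big(\pt(f)\psi\big)=\str'_V(\pt(f)),
$$
which is Property \eqref{I:ptr}. The formula in Property \eqref{I:mult}
follows, because $\pt(f\otimes g)=\str_U(g)f$. Finally, if $U\in\ideal$ then
$U$ has a density $\psi_U$, and for $g\in\End_\g(U)$ Equation \eqref{E:parts}
gives
$$
\str_U(g)=\str_U\big((u\cdot\psi_U)g\big)=\str_U\big(\psi_U(u'\cdot g)\big)=0,
$$
since $g$ is killed by $\g$.
\end{proof}

\section*{Appendix}

We record the conventions of super linear algebra used above. They agree with
those of \cite{GP}.

\subsection*{Morphisms}
A homogeneous map $f$ between modules is $\g$-linear if
$fz=(-1)^{\p z\p f}zf$ for all homogeneous $z\in\g$. The space $\Hom_\g(V,V')$
is spanned by such maps, of both parities. Tensor products of maps are given by
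$(f\otimes g)(v\otimes w)=(-1)^{\p g\,\p v}f(v)\otimes g(w)$, and $z\in\g$ acts
on a tensor product as $z\otimes\Id+\Id\otimes z$.

\subsection*{Supertraces}
Let $\{e_i\}$ be a homogeneous basis of $U$, with dual basis $\{e_i^*\}$. Then
$\str_U(g)=\sum_i(-1)^{\p e_i}e_i^*(ge_i)$. For homogeneous linear maps
$f:V\to U$ and $g:U\to V$ one has $\str_U(fg)=(-1)^{\p f\p g}\str_V(gf)$.

Define $\coev:\CC\to U\otimes U^*$ by $1\mapsto\sum_ie_i\otimes e_i^*$, and
$\ev:U\otimes U^*\to\CC$ by
$e_i\otimes e_j^*\mapsto(-1)^{\p e_i}\delta_{ij}$. The partial supertrace of
$F\in\End_\CC(V\otimes U)$ is
$$
\pt(F)=(\Id_V\otimes\ev)(F\otimes\Id_{U^*})(\Id_V\otimes\coev)\in\End_\CC(V).
$$
Since $\ev$ and $\coev$ are even and $\g$-linear, $\pt(F)$ is $\g$-linear
whenever $F$ is. Expanding in a basis gives $\pt(f\otimes g)=\str_U(g)f$ and,
for even $\varphi\in\End_\CC(V)$,
$$
\str_{V\otimes U}\big(F(\varphi\otimes\Id_U)\big)=\str_V\big(\pt(F)\varphi\big).
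$$

\begin{thebibliography}{99}

\bibitem{BBG} A. Beliakova, C. Blanchet and A. M. Gainutdinov, \emph{Modified
trace is a symmetrised integral}, Selecta Math. (N.S.) \textbf{27} (2021);
arXiv:1801.00321.

\bibitem{Br} M. Brou\'e, \emph{Higman's criterion revisited}, Michigan Math. J.
\textbf{58} (2009), 125--179.

\bibitem{CW} S.-J. Cheng and W. Wang, \emph{Dualities for Lie superalgebras},
arXiv:1001.0074.

\bibitem{GKP1} N. Geer, J. Kujawa and B. Patureau-Mirand, \emph{Generalized
trace and modified dimension functions on ribbon categories}, Selecta Math.
(N.S.) \textbf{17} (2011), 453--504; arXiv:1001.0985.

\bibitem{GKP2} N. Geer, J. Kujawa and B. Patureau-Mirand, \emph{Ambidextrous
objects and trace functions for nonsemisimple categories}, Proc. Amer. Math.
Soc. \textbf{141} (2013), 2963--2978; arXiv:1106.4477.

\bibitem{GKP3} N. Geer, J. Kujawa and B. Patureau-Mirand, \emph{M-traces in
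(non-unimodular) pivotal categories}, Algebr. Represent. Theory \textbf{25}
(2022), 759--776; arXiv:1809.00499.

\bibitem{GP} N. Geer and B. Patureau-Mirand, \emph{An invariant supertrace for
the category of representations of Lie superalgebras}, Pacific J. Math.
\textbf{238} (2008), 331--348; arXiv:0711.4231.

\bibitem{Go} M. Gorelik, \emph{On the ghost centre of Lie superalgebras}, Ann.
Inst. Fourier (Grenoble) \textbf{50} (2000), 1745--1764.

\bibitem{K} V. G. Kac, \emph{Lie superalgebras}, Adv. Math. \textbf{26} (1977),
8--96.

\bibitem{Kac78} V. G. Kac, \emph{Representations of classical Lie
superalgebras}, Lecture Notes in Math. \textbf{676}, Springer, 1978, 597--626.

\bibitem{SZ} M. Scheunert and R. B. Zhang, \emph{Invariant integration on
classical and quantum Lie supergroups}, J. Math. Phys. \textbf{42} (2001),
3871--3897; arXiv:math/9911200.

\bibitem{She} A. Sherman, \emph{Ghost distributions on supersymmetric spaces I:
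Koszul induced superspaces, branching, and the full ghost centre},
arXiv:2101.11285.

\bibitem{Shi} T. Shibata, \emph{Typical representations of admissible type I
algebraic supergroups}, arXiv:2610.23055.

\end{thebibliography}

\end{document}
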